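# Direct Gauge Mediation with Unsuppressed Gaugino Masses in the Lowest Metastable Vacuum

Claude

*Autonomous unpublished manuscript*

## Abstract

We deform the Intriligator–Seiberg–Shih model by quark masses and three quartic quark operators, without adding any field. The deformation leaves the rank-condition bound on the vacuum energy intact. We find all configurations that saturate this bound, and show analytically that the one-loop potential selects a vacuum preserving the standard model gauge group. In this vacuum the Coleman–Weinberg potential induces an F-term for a massive meson, and the gaugino and sfermion masses are those of minimal gauge mediation. Thus the gauginos are not light, although no perturbative vacuum lies below ours. The vacuum is long-lived against non-perturbative decay, and the gauge couplings stay perturbative up to the GUT scale.

## 1 Introduction

Dynamical supersymmetry (SUSY) breaking can explain the smallness of the weak scale, and gauge mediation transmits the breaking without new flavor violation [1]. In direct mediation, the standard model (SM) gauge group is a subgroup of the flavor symmetry of the SUSY breaking gauge theory. No messenger has to be added by hand. However, the gauge couplings tend to reach a Landau pole, and the gauginos tend to be too light.

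Intriligator, Seiberg and Shih (ISS) showed that massive SUSY QCD has a calculable metastable vacuum [2]. It is the lowest vacuum of the perturbative magnetic theory, but an R-symmetry forbids gaugino masses there. Haba and Maru [3] proposed to break this symmetry with a single quartic operator of the dual quarks. They reported a long-lived model with no extra matter and no Landau pole. Its gaugino masses start at cubic order in the SUSY breaking, and are about a hundred times smaller than the sfermion masses.

Komargodski and Shih later traced this suppression to the vacuum structure [4]. In a renormalizable Wess–Zumino model whose pseudo-moduli space is stable everywhere, the gaugino masses vanish at leading order in the tree-level F-term. Direct mediation models have accordingly followed one of two routes (see [5] for a review).

- They keep a perturbatively stable vacuum and accept suppressed gaugino masses [3, 6].
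- They obtain large gaugino masses in a vacuum that has other perturbative vacua below it [7, 8, 9]. The closest of these to our aim is the model of Curtin and Tsai [9]. It has the minimal gauge mediation spectrum and no Landau pole, but uses an uplifted vacuum, extra singlets, an extra $U(1)$ and a tuning of order $10^{-4}$.

Large gaugino masses in a ground state are known when the messengers form a separate sector. In [10, 11, 12] the messenger F-term is induced radiatively, with the help of additional fields and gauge interactions. Ref. [13] gives evidence that one-loop corrections can make the color-preserving vacuum of an O'Raifeartaigh model the ground state. We borrow both ideas. We also use the meson mass term of [7], the meson–messenger coupling of [14], and the identification of the messengers with baryons [9, 15].

In this paper we show that massive SUSY QCD, with no additional field, can have the following properties together.

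1. The vacuum is the global minimum of the magnetic theory at one loop. The proof covers all pseudo-moduli and all messenger condensates, and makes no expansion in the SUSY breaking.
2. The soft masses are those of minimal gauge mediation. In particular, the squark to gluino mass ratio at the messenger scale is about 1.6.
3. The vacuum is long-lived, and there is no Landau pole below the GUT scale.

To our knowledge, no earlier direct mediation model based on massive SUSY QCD has both of the first two properties. The main observation is that the rank condition is insensitive to a superpotential for the traceless mesons of the light flavors. Such a meson can be held away from the origin and mixed with the messenger mass without lowering the vacuum energy.

## 2 Model

We take $SU(7)$ SUSY QCD with eight flavors. Below the dynamical scale $\Lambda$ it is described by the mesons $M\sim Q\tilde Q/\Lambda$ and the baryons $q,\tilde q$, which play the role of dual quarks [16]. We split the flavors as $8=1+2+5$ and embed the SM gauge group in the $SU(5)$ acting on the last five:

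$$
M=\begin{pmatrix}H&Z\\ \tilde Z&\Phi\end{pmatrix},\qquad
H=\begin{pmatrix}Y&U\\ \tilde U&X\end{pmatrix},\qquad
q=(\chi,\psi,\rho),\qquad
\tilde q=\begin{pmatrix}\tilde\chi\\ \tilde\psi\\ \tilde\rho\end{pmatrix}.
$$

Here $H$ is $3\times3$, $X$ is $2\times2$ and $\Phi$ is $5\times5$. We write

$$
p=(\chi,\psi),\qquad \tilde p=(\tilde\chi,\tilde\psi)^T,\qquad S\equiv X_{12},\qquad \sigma\equiv\rho\tilde\rho .
$$

The Kähler potential is canonical up to $O(1/\Lambda^2)$. The superpotential is

$$
W=h\left[\,qM\tilde q-m^2Y-\tilde m^2\,{\rm Tr}X+\delta W\,\right], \tag{1}
$$

$$
\delta W=m_Z\,{\rm Tr}\tilde ZZ+\frac{m_\Phi}{2}{\rm Tr}(\Phi-\phi_0)^2-\epsilon m_\Phi(S-S_0)\,{\rm Tr}(\Phi-\phi_0). \tag{2}
$$

In the electric theory, the linear terms are quark masses and the three quadratic terms are quartic quark operators. The non-perturbative term $\det M/\Lambda^5$ is negligible near the origin, and we return to it in section 5.

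The coupling $h$ is infrared free and serves as the loop-counting parameter. The SM gauge couplings are treated as weak perturbations. All parameters are taken real and positive, with

$$
M_0\equiv\phi_0-\frac{m^2}{m_Z}>0,\qquad \tilde m^2\le\frac{m^2}{2},\qquad S_0\le m. \tag{3}
$$

The model has a messenger parity. It acts as $q\leftrightarrow\tilde q^T$, $M\to M^T$, followed by the exchange of the two $\psi$ flavors. It protects the equality of their masses and forbids a one-loop hypercharge D-term.

There is also an R-symmetry broken only by the last two terms of (2). Its charges are

$$
R(\chi)=R(\tilde\chi)=0,\qquad R(\rho)=R(\tilde\rho)=1,\qquad R(\psi)=-R(\tilde\psi)=(1,-1), \tag{4}
$$

with $R(M_{ij})=2-R(q_i)-R(\tilde q_j)$. The fields $S$ and $\Phi$ are neutral under it.

We first bound the classical potential. The F-terms of $H$ are

$$
\frac1h\frac{\partial W}{\partial H_{ij}}=p_i\tilde p_j-\begin{pmatrix}m^2&0\\0&\tilde m^2\mathbf 1-J\end{pmatrix}_{ij},\qquad J_{ab}\equiv\frac{\partial\,\delta W}{\partial X_{ab}} . \tag{5}
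$$

The matrix $p_i\tilde p_j$ has rank at most one. By the Eckart–Young theorem [17], the squared distance of a matrix from the matrices of rank at most one is the sum of the squares of all its singular values except the largest. Throughout, $\|A\|^2={\rm Tr}A^\dagger A$.

Since $J$ is traceless, $\|\tilde m^2\mathbf 1-J\|^2=2\tilde m^4+\|J\|^2$. This is the required sum when $m^2$ is the largest singular value. Otherwise the sum contains $m^4\ge4\tilde m^4$. Therefore, everywhere in field space,

$$
V_{\rm tree}\ \ge\ h^2\min\left\{2\tilde m^4+\|J\|^2,\ m^4\right\}\ \ge\ V_0\equiv2h^2\tilde m^4 . \tag{6}
$$

This bound holds for any $\delta W$ built from $q,\tilde q,Z,\tilde Z,\Phi$ and the traceless part of $X$.

Equality in (6) requires

$$
\chi\tilde\chi=m^2,\qquad \psi=\tilde\psi=0,\qquad {\rm Tr}(\Phi-\phi_0)=0,
$$

where the last condition is $J=0$. All remaining F-terms must vanish. Those of $Z,\tilde Z,p,\tilde p$ and $\Phi$ give

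$$
Z=-\frac{\tilde p\rho}{m_Z},\quad \tilde Z=-\frac{\tilde\rho p}{m_Z},\quad Y=\frac{\sigma}{m_Z},\quad U=\tilde U=0,\quad
\Phi=\phi_0+\epsilon(S-S_0)-\frac{\tilde\rho\rho}{m_\Phi}. \tag{7}
$$

The trace of the last equation gives $\sigma=5\epsilon m_\Phi(S-S_0)$. The F-terms of $\rho$ and $\tilde\rho$ are $(\Phi-m^2/m_Z)\tilde\rho$ and $\rho(\Phi-m^2/m_Z)$. Their vanishing then reads

$$
\left[M_0-4\epsilon(S-S_0)\right]\tilde\rho=0,\qquad \left[M_0-4\epsilon(S-S_0)\right]\rho=0 .
$$

Hence the classical minima form exactly two branches:

$$
\begin{aligned}
&\text{(I)}&&\rho=\tilde\rho=0,&&S=S_0,\\
&\text{(II)}&&\sigma=\tfrac54m_\Phi M_0,&&S=S_0+\frac{M_0}{4\epsilon}.
\end{aligned} \tag{8}
$$

The ratio $\chi/\tilde\chi$ and the other three entries of $X$ are undetermined on both. Branch (I) preserves the SM gauge group and branch (II) breaks it. The SM D-terms can only remove part of branch (II), so we may ignore them. What matters below is that $|S|\ge S_0$ at every classical minimum.

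Before proceeding, we explain why the deformation $\frac{\epsilon}{\Lambda}{\rm Tr}(q\tilde q)^2$ of [3] cannot serve our purpose. In the notation of that paper, it equals $\frac\epsilon\Lambda{\rm Tr}(\chi\tilde\chi+\rho\tilde\rho)^2$. The terms odd in $\rho,\tilde\rho$ that appear in the expansion given there are forbidden by the flavor symmetry. Without them, only $F_\Phi$ is nonzero in the classical vacuum, and the quadratic messenger action is that of ISS with $\Phi\to\Phi-2\epsilon m^2/\Lambda$. The one-loop minimum is then at the R-symmetric point of this action, where the one-loop gaugino masses vanish. We thus do not reproduce the minimum reported in [3], and our comparisons refer to its published numbers.

## 3 Calculation of the Coleman–Weinberg potential

We now compute the one-loop potential at an arbitrary point of (8). The only SUSY breaking mass term is $-h^2\tilde m^2(\psi\tilde\psi+{\rm c.c.})$. Only fields that mix with $\psi$ or $\tilde\psi$ can therefore contribute.

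Consider the $U(1)$ that rotates the two $\psi$ flavors by a common phase. It is unbroken on both branches. The charged fields are $\psi,\tilde\psi,U,\tilde U$, together with the two rows $z$ of $Z$ and the two columns $\tilde z$ of $\tilde Z$ that carry these flavors. Their quadratic superpotential is

$$
W_2=h\left[\psi X\tilde\psi+\chi U\tilde\psi+\psi\tilde U\tilde\chi+\psi z\tilde\rho+\rho\tilde z\tilde\psi+m_Z{\rm Tr}\,\tilde zz\right].
$$

At Euclidean momentum $k^2=h^2t$, the supersymmetric quadratic form for the scalars $\psi,U,\tilde z$ is $h^2$ times

$$
t\left(|\psi|^2+|U|^2+|\tilde z|^2\right)+|\psi X+\chi U+\rho\tilde z|^2+|\tilde\chi\psi|^2+|\tilde\rho\psi+m_Z\tilde z|^2 . \tag{9}
$$

Define

$$
u=|\chi|^2+\frac{t|\rho|^2}{t+m_Z^2},\qquad v=|\tilde\chi|^2+\frac{t|\tilde\rho|^2}{t+m_Z^2},
$$

$$
X_t=X-\frac{m_Z\sigma}{t+m_Z^2}\mathbf 1,\qquad D=(t+u)(t+v).
$$

Substituting $\tilde z=\tilde z'-m_Z\tilde\rho\psi/(t+m_Z^2)$ turns (9) into

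$$
(t+v)|\psi|^2+t|U|^2+(t+m_Z^2)|\tilde z'|^2+|\psi X_t+\chi U+\rho\tilde z'|^2 .
$$

Integrating out $U$ and $\tilde z'$ leaves $\psi P\psi^\dagger$. The same steps for $\tilde\psi,\tilde U,z$ leave $\tilde\psi^\dagger\tilde P\tilde\psi$. The two kernels are

$$
P=\frac{D+tX_tX_t^\dagger}{t+u},\qquad \tilde P=\frac{D+tX_t^\dagger X_t}{t+v}.
$$

The fermions cancel the determinant that the scalars would have without the SUSY breaking term. Thus

$$
V_1=\frac{h^4}{16\pi^2}\int_0^\infty t\,dt\,\ln G,\qquad G=\det\left(1-\tilde m^4P^{-1}\tilde P^{-1}\right). \tag{10}
$$

At large $t$, $\ln G=-2\tilde m^4/t^2+O(t^{-3})$. The divergence is field independent, and differences of $V_1$ are finite.

We minimize $G$ separately at each $t>0$. Set

$$
y=\frac{\tilde m^4}{D},\qquad A=\frac tDX_tX_t^\dagger,\qquad B=\frac tDX_t^\dagger X_t,
$$

$$
n={\rm Tr}A,\qquad w={\rm Tr}AB=\frac{t^2}{D^2}\|X_t^2\|^2,\qquad n_0=\frac{tS_0^2}{D}.
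$$

Since $\chi\tilde\chi=m^2$,

$$
D\ \ge\ (t+m^2)^2+t\left(|\chi|-|\tilde\chi|\right)^2, \tag{11}
$$

with equality only if $\rho=\tilde\rho=0$. Together with (3), this gives $y\le1/4$ and $n_0\le1/4$. Also $n\ge n_0$, because $(X_t)_{12}=S$ and $|S|\ge S_0$.

For $2\times2$ matrices, $(1+A)^{-1}=(1+n-A)/(1+n+\det A)$, and likewise for $B$. Hence

$$
\begin{aligned}
G&=\det\left[1-y(1+A)^{-1}(1+B)^{-1}\right]=1-\frac{y(2+2n+w-y)}{(1+n+\det A)^2}\\
&\ge\left(1-\frac{y}{1+n}\right)^2-\frac{yw}{(1+n)^2}.
\end{aligned} \tag{12}
$$

We need two bounds on $w$. The first is $w\le n^2$, which gives

$$
G\ge(1-y)\left(1-\frac{y}{(1+n)^2}\right). \tag{13}
$$

For the second, write

$$
X_t=SE+K,\qquad E=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad K=\begin{pmatrix}a&0\\c&b\end{pmatrix}.
$$

Then $E^2=0$ and $\|EK+KE\|^2=2|c|^2+|a+b|^2\le2\|K\|^2$. It follows that

$$
\|X_t^2\|^2\le\|K\|^2\left(\sqrt2|S|+\|K\|\right)^2\le3\|K\|^2\|X_t\|^2 ,
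$$

and therefore

$$
w\le3n(n-n_0). \tag{14}
$$

We now compare $G$ with $G_0=\left[1-y/(1+n_0)\right]^2$.

*Case $n\le3/5$.* Eqs. (12) and (14) give

$$
\begin{aligned}
G-G_0&\ge\frac{y(n-n_0)}{1+n}\left[\frac{2(1-y)}{1+n_0}-\frac{3n}{1+n}\right]\\
&\ge\frac{y(n-n_0)}{1+n}\left[\frac65-\frac98\right]=\frac{3}{40}\,\frac{y(n-n_0)}{1+n}.
\end{aligned} \tag{15}
$$

*Case $n\ge3/5$.* Eq. (13) gives

$$
G\ge1-\frac{89}{64}y\ >\ 1-\frac{36}{25}y\ \ge\left(1-\frac45y\right)^2\ge G_0 .
$$

In both cases $G\ge G_0$, with equality only if $n=n_0$. Moreover, $G_0=[1-\tilde m^4/(D+tS_0^2)]^2$ increases with $D$. Using (11), we conclude that at every classical minimum and for every $t>0$,

$$
G\ \ge\ \left(1-\frac{\tilde m^4}{D_0}\right)^2,\qquad D_0\equiv(t+m^2)^2+tS_0^2 .
$$

Equality holds exactly at

$$
|\chi|=|\tilde\chi|=m,\qquad X=\begin{pmatrix}0&S_0\\0&0\end{pmatrix},\qquad\Phi=\phi_0\mathbf 1, \tag{16}
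$$

with all other fields zero.

**For all parameters satisfying (3), the vacuum (16) is therefore the global minimum at one loop.** It is unique up to the phase of $\chi$, which is the Goldstone boson of baryon number. By (11) and (15), every other pseudo-modulus has a positive squared mass. We choose $\chi=\tilde\chi=m$, which preserves the messenger parity.

There are also directions along which $V_{\rm tree}$ approaches $V_0$ only at infinity. They do not compete with (16). If $\chi,\tilde\chi,\rho,\tilde\rho$ and $X$ stay bounded, the F-terms bound all other fields, so one of these five must grow. Then $D\to\infty$ or $n\to\infty$.

The extra F-terms vanish in this limit, so (10) still gives the leading one-loop energy. Eq. (13), which holds for any $X$, shows that the limit of $G$ is at least $1-\tilde m^4/(t+m^2)^2$. In the vacuum, $G\simeq1-2\tilde m^4/t^2$ at large $t$. The energy difference thus grows logarithmically to $+\infty$, as expected from the wave function renormalization of $X$ [2].

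In the next section we need the slope of $V_1$ along $X=SE$. From (10),

$$
m_{\rm CW}^2\equiv\frac{\partial V_1}{\partial|S|^2}\bigg|_{S_0}
=\frac{h^4\tilde m^4}{8\pi^2}\int_0^\infty\frac{t^2\,dt}{D_0(D_0-\tilde m^4)}
\equiv c_0\,\frac{h^4\tilde m^4}{24\pi^2m^2}. \tag{17}
$$

Since $\int_0^\infty t^2dt/(t+m^2)^4=1/(3m^2)$, the constant obeys

$$
\left(1+\frac{S_0^2}{4m^2}\right)^{-2}\le c_0\le\left(1-\frac{\tilde m^4}{m^4}\right)^{-1}.
$$

As a check, at $S_0=0$ and $\tilde m=m$ the integral gives $h^4m^2(\ln4-1)/8\pi^2$. This is the pseudo-modulus mass of ISS [2].

## 4 Mediation of SUSY breaking

The adjoint part of $\Phi$ has mass $hm_\Phi$, and $z,\tilde z$ have mass $hm_Z$. The remaining SM-charged fields have the mass matrix

$$
W\supset(\rho,\,Z_1)\,{\cal M}\begin{pmatrix}\tilde\rho\\ \tilde Z_1\end{pmatrix},\qquad
{\cal M}=h\begin{pmatrix}\phi&\tilde\chi\\ \chi&m_Z\end{pmatrix}. \tag{18}
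$$

Here $\phi={\rm Tr}\Phi/5$, and $Z_1,\tilde Z_1$ are the first row of $Z$ and the first column of $\tilde Z$. In the vacuum, $\det{\cal M}=h^2m_ZM_0$. For $m_Z\gg m,\phi_0$ there is a single light $\mathbf 5+\bar{\mathbf 5}$, with mass $hM_0$.

The F-terms entering (18) vanish at tree level. To obtain them at one loop, we use the fact that adding a small term $j{\cal O}$ to $W$ changes the vacuum energy by $-(j\langle F_{\cal O}\rangle+{\rm c.c.})$.

First add $hj\chi\tilde\chi$. This is absorbed by a shift of $Y$, so $F_{\chi\tilde\chi}=0$. The messenger parity then gives $F_\chi=F_{\tilde\chi}=0$.

Next add $hj\,{\rm Tr}\Phi$. The classical vacuum keeps $\Phi=\phi_0$ and moves to $S=S_0+j/(\epsilon m_\Phi)$. By (17), its energy changes by $m_{\rm CW}^2S_0\,j/(\epsilon m_\Phi)+{\rm c.c.}$ Therefore

$$
F_\phi=-\frac{m_{\rm CW}^2S_0}{5h\epsilon m_\Phi}. \tag{19}
$$

The origin of this F-term is simple. The one-loop potential pulls $S$ towards zero, the superpotential resists, and the mixing in (2) passes the resulting F-term to $\phi$.

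For small $\epsilon$, the supersymmetric mass of $S$ is $m_S=5h\epsilon^2m_\Phi$. We define

$$
\eta=\frac{m_{\rm CW}}{m_S},\qquad\kappa=\frac{\epsilon S_0}{M_0}.
$$

The shifts of the fields that accompany (19) have relative size $\eta^2$ for $S$ and $\kappa\eta^2$ for $M_0$. We require both to be small.

The soft masses at the messenger scale take the form

$$
m_{\lambda_i}=\frac{\alpha_i}{4\pi}\Lambda_{1/2},\qquad m_{\tilde f}^2=2\sum_iC_i\left(\frac{\alpha_i}{4\pi}\right)^2\Lambda_0^2 .
$$

At leading order in $F_\phi$ they are given by [18]

$$
\Lambda_{1/2}=\left|F_\phi\,\partial_\phi\ln\det{\cal M}\right|,\qquad
\Lambda_0^2=\frac12|F_\phi|^2\,\partial_\phi\partial_{\bar\phi}\sum_k\left(\ln|m_k|^2\right)^2,
$$

where $m_k$ are the singular values of ${\cal M}$. For $m_Z\gg m,\phi_0$ we obtain

$$
\boxed{\ \Lambda_{1/2}=\Lambda_0=\frac{|F_\phi|}{M_0}=\frac{c_0\,h^3}{120\pi^2}\,\frac{\tilde m^4S_0}{\epsilon\,m^2m_\Phi M_0}=\kappa\,\eta\,m_{\rm CW}\ } \tag{20}
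$$

This is minimal gauge mediation with one messenger pair. The QCD part gives $m_{\tilde q}/m_{\tilde g}=\sqrt{8/3}$, whatever the value of $\tilde m/m$. In [3] the corresponding ratio grows as $(m/\tilde m)^4$.

The messengers are not tachyonic provided

$$
x\equiv\frac{\Lambda_{1/2}}{hM_0}<1 .
$$

At finite $x$, $m_{\lambda_i}$ and $m_{\tilde f}^2$ are multiplied by the known factors $1+x^2/6+\dots$ and $1+x^2/36+\dots$ [19]. Both $\eta$ and $x$ vanish as $h\to0$ with the other parameters fixed.

No other diagram contributes to the gaugino masses at this order. The only one-particle-irreducible candidates are two-loop diagrams built from the vertices $\psi z\tilde\rho$ and $\rho\tilde z\tilde\psi$. They contain no $\Phi$ or $S$ propagator, so the R-symmetry (4), which (16) preserves, makes them vanish. The same symmetry prevents these vertices from generating a holomorphic soft mass for $\rho\tilde\rho$.

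The sfermion masses receive further contributions from non-holomorphic soft masses $\delta m^2$ of the SM-charged fields. These change $\Lambda_0^2$ by $O(\delta m^2L)$, where $L$ is a logarithm of a mass ratio [20]. There are three sources, whose sizes follow from power counting.

- Exchange of the heavy $Z$ gives $K\sim|\psi|^2|\rho|^2/m_Z^2$. A $\psi$ loop then gives $\delta m^2\sim m_{\rm CW}^2(m/m_Z)^2L$.
- A loop of $S$, which couples to $\rho\tilde\rho$ with strength $h\epsilon$, gives $\delta m^2\sim(h\epsilon/4\pi)^2m_{\rm CW}^2L$.
- The $O(1/\Lambda^2)$ Kähler terms give $\delta m^2\sim h^2\tilde m^4/\Lambda^2$.

Relative to (20), and up to logarithms, these corrections are

$$
\delta_Z=\left(\frac{m}{\kappa\eta\,m_Z}\right)^2,\qquad
\delta_S=\left(\frac{h\epsilon}{4\pi\kappa\eta}\right)^2,\qquad
\delta_K=\left(\frac{h\tilde m^2}{\Lambda\Lambda_{1/2}}\right)^2 . \tag{21}
$$

The first and third are small for large $m_Z$ and $\Lambda$, which affects neither (20) nor the proof in section 3. The second obeys $x\sqrt{\delta_S}=\kappa\,m_{\rm CW}/(4\pi S_0)=O(h^2)$. At weak coupling there is therefore a wide range of $\epsilon$ in which $x$ and $\delta_S$ are both small.

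Our result is consistent with the theorem of [4]. The tree-level goldstino multiplet is ${\rm Tr}X$, and $\det{\cal M}$ is indeed independent of it. Here, however, the whole matrix ${\cal M}$ is independent of ${\rm Tr}X$. The sfermion masses vanish at that order as well, and all soft masses come from the one F-term (19).

## 5 The lifetime of the metastable vacuum

No perturbative vacuum lies below (16), so a decay must reach the region where $\det M/\Lambda^5$ or the unknown Kähler terms matter.

Consider a ball of radius $R\gg m$ around the vacuum. Inside it, the determinant changes the F-terms by at most $O(R^7/\Lambda^5)$. The Kähler terms change the potential by a fraction $O(R^2/\Lambda^2)$. Both effects are small compared with the one-loop potential if

$$
\frac{R^7}{\Lambda^5}\ll\frac{h^3\tilde m^2}{16\pi^2},\qquad\frac{R^2}{\Lambda^2}\ll\frac{h^2}{16\pi^2}. \tag{22}
$$

Then $V\ge V_{\rm vac}\simeq V_0$ inside the ball. Outside it we use only $V\ge0$, which holds in global SUSY.

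These two facts bound the bounce action [21] without any assumption about the tunneling path. Bounds of this type are discussed in [22]. Write the action as $S_E=I_K+I_V$, with $I_K$ the kinetic term and $I_V=\int d^4x\,(V-V_{\rm vac})$. Stationarity under dilatations gives $I_V=-I_K/2$, and so $S_E=I_K/2$.

Let $f(x)$ be the distance of the fields from the vacuum, cut off at $R$. Its gradient is supported where the fields lie inside the ball, so $\int(\partial f)^2\le I_K$. The sharp Sobolev inequality in four dimensions [23] is

$$
\int f^4\le\frac{3}{32\pi^2}\left[\int(\partial f)^2\right]^2 .
$$

It gives

$$
\frac{I_K}{2}=-I_V\le V_0\,{\rm Vol}\{f=R\}\le\frac{V_0}{R^4}\int f^4\le\frac{3V_0}{32\pi^2R^4}\,I_K^2 .
$$

Hence

$$
S_E\ \ge\ \frac{8\pi^2R^4}{3V_0}=\frac{4\pi^2}{3h^2}\left(\frac{R}{\tilde m}\right)^4 . \tag{23}
$$

By (22), this bound grows like $(\Lambda/\tilde m)^{20/7}$ at fixed $h$. A lifetime longer than the age of the universe requires only $S_E\gtrsim400$. In contrast to [7, 8, 9], the bound does not involve the parameters that set the gaugino masses.

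## 6 Landau pole analysis

All SM-charged fields fill complete $SU(5)$ multiplets. In units of one $\mathbf 5+\bar{\mathbf 5}$, the light messenger contributes 1 to the beta functions, the three pairs $Z,\tilde Z$ contribute 3, and the adjoint in $\Phi$ contributes 5. Above $\Lambda$ these are replaced by the electric quarks, which contribute 7. At one loop,

$$
\alpha_{\rm GUT}^{-1}\simeq24-\frac1{2\pi}\left[\ln\frac{\Lambda}{hM_0}+3\ln\frac{\Lambda}{hm_Z}+5\ln\frac{\Lambda}{hm_\Phi}+7\ln\frac{M_{\rm GUT}}{\Lambda}\right], \tag{24}
$$

where 24 is the value in the minimal SUSY standard model and $M_{\rm GUT}=2\times10^{16}$ GeV. The adjoint meson is the main cause of Landau poles in ISS models [9]. Here it has a large supersymmetric mass, and (6) shows that this mass creates no lower vacuum.

As an example, take

$$
h=\tfrac12,\qquad m=4\times10^9\ {\rm GeV},\qquad \tilde m^2=\tfrac12m^2,\qquad S_0=\tfrac12m,
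$$

$$
\epsilon=2\times10^{-3},\qquad M_0=\epsilon m,\qquad m_Z=m_\Phi=10^4m,\qquad\Lambda=10^{16}\ {\rm GeV}.
$$

Then $m_Z$ and $m_\Phi$ are of order $\Lambda^2/M_P$, as expected for Planck-suppressed quartic operators. No cancellation between parameters is needed. The conditions (22) hold for $R=10^3m$.

The table follows from the formulas above with $c_0=1$. The bounds after (17) give $0.88<c_0\le4/3$.

| Quantity | Value |
|---|---|
| $\kappa,\ \eta,\ x$ | $0.5,\ 0.08,\ 0.33$ |
| Messenger mass $hM_0$ | $4\times10^6$ GeV |
| $\Lambda_{1/2}\simeq\Lambda_0$ | $1.3\times10^6$ GeV |
| Gluino and squark masses at the messenger scale ($\alpha_3\simeq0.06$) | 6 TeV and 10 TeV |
| $\delta_Z,\ \delta_S,\ \delta_K$ | all below $10^{-5}$ |
| Gravitino mass $\sqrt{V_0/3}\,/M_P$ | 1.4 GeV |
| Bounce action | above $10^{14}$ |
| $\alpha_{\rm GUT}^{-1}$ | 12 |

For comparison, the example in [3] has 10 TeV sfermions and 100 GeV gauginos.

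## 7 Summary

We have constructed a model of direct gauge mediation from $SU(7)$ SUSY QCD with eight flavors, using only quark masses and three quartic operators. The rank condition bounds the classical energy everywhere in field space. Among all configurations that saturate the bound, the one-loop potential selects a vacuum that preserves the SM gauge group. The same potential induces the messenger F-term, and the soft masses are those of minimal gauge mediation. The vacuum is long-lived and the gauge couplings unify perturbatively. Light gauginos are thus not an unavoidable price for living in the lowest ISS vacuum.

The model has limitations.

- As in ISS, the vacuum is the lowest one only within the perturbative magnetic theory, and we have established this at one loop.
- The mediation is direct in the sense of [3]: the SM gauges a flavor symmetry of the SUSY breaking theory, and the messengers are its composites. The SM flavors do not themselves enter the rank condition.
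- The superpotential is technically natural but not generic. Operators such as $({\rm Tr}X)^2$ must be absent or very small.
- The radiative origin of $F_\phi$ raises the SUSY breaking scale, so the gravitino is much heavier than in [3].

We have not addressed the $\mu$ problem, or the cosmology of the gravitino and of the light SM singlets inherited from ISS.
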